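\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Constant $p$-mean curvature surfaces]{A short proof of the characterization of constant $p$-mean curvature surfaces in the Heisenberg group $H_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane curve is recovered from its curvature by integrating twice, once for the angle of its tangent and once for its position. One further integration recovers a surface in the Heisenberg group $H_1$ from its invariants. In this way we give a short, self-contained proof of the theorem of Chiu and Liu which characterizes constant $p$-mean curvature surfaces by a Li\'enard equation. The proof covers variable $p$-mean curvature, the prescribed metric and uniqueness. It uses the Poincar\'e lemma in place of the fundamental theorem for surfaces in $H_1$. The same computation yields all solutions of the Li\'enard equation and the normal forms of the surfaces.
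\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The Heisenberg group is the flat model of pseudo-hermitian geometry. Its surfaces carry a notion of mean curvature, the $p$-mean curvature \cite{CHMY}, and satisfy an analogue of the Codazzi equation \cite{CHMY12}. H.-L. Chiu and H.-F. Liu \cite{ChLiu} showed that, for constant $p$-mean curvature, this ordinary differential equation is the only local obstruction to the existence of a surface. The purpose of this paper is to prove their theorem by elementary calculus.

We write $H_1=\C\times\R$, with coordinates $z=x_1+ix_2$ and $t$, and with the product $(z,t)\circ(z',t')=(z+z',t+t'+\im(z\overline{z'}))$. The left invariant frame
\[
\mathring e_1=\frac{\partial}{\partial x_1}+x_2\frac{\partial}{\partial t},\qquad
\mathring e_2=\frac{\partial}{\partial x_2}-x_1\frac{\partial}{\partial t},\qquad
T=\frac{\partial}{\partial t}
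\]
is dual to $dx_1$, $dx_2$ and $\Theta=dt+\im(\bar z\,dz)$. We use the metric for which this frame is orthonormal and the connection $\nabla$ for which it is parallel. On $\xi=\ker\Theta$, let $J$ be the rotation taking $\mathring e_1$ to $\mathring e_2$. A {\bf Heisenberg rigid motion} is a diffeomorphism preserving $J$ and $\Theta$. For instance,
\begin{equation}\label{motion}
\Phi(z,t)=(z_0,t_0)\circ(e^{i\varphi}z,t)
\end{equation}
is a Heisenberg rigid motion, because $\Phi^*dz=e^{i\varphi}dz$ and $\Phi^*\Theta=\Theta$.

All functions and surfaces below are smooth, and a domain is a connected open subset of $\R^2$. Let $\Sigma\subset H_1$ be a surface {\bf without singular points}, which means that $T\Sigma\neq\xi$ everywhere. Choose locally a unit field $e_1$ spanning $T\Sigma\cap\xi$, and put $e_2=Je_1$. The {\bf $p$-mean curvature} $H$ and the {\bf $\alpha$-function} are determined by
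\[
\nabla_{e_1}e_2=-He_1,\qquad \hat e_2:=\frac{\alpha e_2+T}{\sqrt{1+\alpha^2}}\in T\Sigma .
\]
Straightening $e_1$ gives {\bf compatible coordinates} $(x,y)$ near each point, in which
\[
e_1=\frac{\partial}{\partial x},\qquad \hat e_2=a\frac{\partial}{\partial x}+b\frac{\partial}{\partial y}.
\]
Replacing $y$ by $-y$ if necessary, we always take $b>0$. Since $e_1,\hat e_2$ are orthonormal, $a$ and $b$ describe the induced metric. We say that a map $X$ from a domain to $H_1$ {\bf realizes} $(H,\alpha,a,b)$ if it is an immersion without singular points for which $(x,y)$ are compatible coordinates and $H,\alpha,a,b$ are the four functions just defined. The Li\'enard equation in question is
\begin{equation}\label{lienard}
\alpha_{xx}+6\alpha\alpha_x+4\alpha^3+c^2\alpha=0 .
\end{equation}
The following statement contains \cite[Theorem 1.1]{ChLiu}.

\begin{thm}\label{main}
Let $\alpha$ and $H$ be functions on a simply connected domain $U$. For functions $h(y)$ and $k(y)$, put
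\[
E=e^{\int2\alpha\,dx},\qquad F=h(y)-\int H\alpha E\,dx,
\]
where the integrals denote given smooth antiderivatives in $x$ on $U$ $($on a rectangle these always exist$)$, and put
\begin{equation}\label{ab}
a=\frac{F}{E\sqrt{1+\alpha^2}},\qquad b=\frac{e^{k(y)}}{E\sqrt{1+\alpha^2}} .
\end{equation}
\begin{enumerate}
\item If
\begin{equation}\label{cond}
FH_x+e^{k(y)}H_y=E\,(\alpha_{xx}+6\alpha\alpha_x+4\alpha^3+\alpha H^2),
\end{equation}
then some $X:U\to H_1$ realizes $(H,\alpha,a,b)$. It is an embedding near each point, and it is unique up to a Heisenberg rigid motion.
\item Conversely, every quadruple $(H,\alpha,a,b)$ realized on a rectangle satisfies \eqref{ab} and \eqref{cond} for some $h$ and $k$.
\item For $H=c$ constant, \eqref{cond} is equivalent to \eqref{lienard}, whatever $h$ and $k$ are. Hence the solutions of \eqref{lienard} are, locally, exactly the $\alpha$-functions of the surfaces without singular points that have $p$-mean curvature $c$.
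\end{enumerate}
\end{thm}

Chiu and Liu compute the Levi-Civita connection of the induced metric in compatible coordinates, solve two of the resulting integrability conditions for $a$ and $b$, and then appeal to the fundamental theorem for surfaces of Chiu and Lai \cite{CL}. The simplest proof of that theorem known to us is due to Chiu, Huang and Lai \cite[Theorems 1.8 and 1.10]{CHL} (see also \cite{CL13}). It represents the rigid motions by $4\times4$ matrices, computes their Maurer--Cartan form, lifts the surface to this group, and applies Cartan's existence and uniqueness theorems for maps into a Lie group. The existence theorem rests in turn on the Frobenius theorem.

The proof in Section \ref{sec:quad} needs none of these steps. We write down three closed one-forms, one after another, and take their primitives. These are the angle of $e_1$, the projection of the surface to $\C$, and its height. The constants of integration account for the rigid motion.

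Two ingredients have close precedents. The system \eqref{int} below is the integrability system of \cite[Theorem 1.8]{CHL} with one unknown eliminated; our $u,v,w$ are the $a,b,c$ of that paper. The passage from an angle to planar coordinates and then to a height appears in Theorem H of Cheng, Hwang, Malchiodi and Yang \cite{CHMY12}. That result is local, concerns graphs (so that $\alpha\ne0$), and does not prescribe the metric. Our contribution is to integrate \eqref{int} directly in the given coordinates, with no restriction on $\alpha$. That quadratures suffice is an instance of Lie's classical principle for solvable groups, although we do not use that principle.

Our auxiliary function $w$ also linearizes \eqref{lienard}. This gives the following form of \cite[Theorems 1.2 and 1.4]{ChLiu}, which are proved there by way of Abel equations.

\begin{thm}\label{sol}
Write $c=2\lambda$. Apart from $\alpha=0$, the solutions of \eqref{lienard} on an interval are the functions $\alpha=W_x/(2W)$, where $W$ has no zero on the interval and is one of the following, with constants $\zeta_1,\zeta_2$:
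\begin{equation}\label{W}
W=\begin{cases}
(x+\zeta_1)^2, & c=0\quad\text{\bf (special type I)},\\
2x+\zeta_1, & c=0\quad\text{\bf (special type II)},\\
(x+\zeta_1)^2+\zeta_2,\ \ \zeta_2\ne0, & c=0\quad\text{\bf (general type)},\\
\big(\zeta_2-\cos(cx+\zeta_1)\big)/(2\lambda^2), & c\neq0 .
\end{cases}
\end{equation}
\end{thm}

The linearization is not new. Chandrasekar, Senthilvelan and Lakshmanan \cite{CSL} reduce \eqref{lienard} to the harmonic oscillator by passing to $\alpha e^{\int2\alpha\,dx}$. Geometrically, $w$ is the vertical component of a Jacobi field, whose linear equation can be found in Rosales \cite[Lemmas 3.3 and 3.4]{R}. For $c=0$, see also Galli and Ritor\'e \cite{GR}.

Finally, we recover the normal forms of \cite[Theorems 1.3, 1.5 and 6.3]{ChLiu} by one argument for all $c$.

\begin{thm}\label{normal}
Let $\Sigma$ have constant $p$-mean curvature $c=2\lambda$. Suppose that, on a rectangle of compatible coordinates, $\alpha(\cdot,y)$ comes from the same line of \eqref{W} for every $y$. Then this part of $\Sigma$ has compatible coordinates, unique up to translation for the given $e_1$, in which
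\begin{equation}\label{nf}
\alpha=\frac{W_x}{2W},\qquad a=\frac{-\lambda}{\sqrt{1+\alpha^2}},\qquad b=\frac{1}{|W|\sqrt{1+\alpha^2}},
\end{equation}
where $W$ is given by that line with functions $\zeta_1(y),\zeta_2(y)$. Conversely, for any such $W$, the data $H=c$ and \eqref{nf} are realized on every simply connected domain on which $W\ne0$, uniquely up to a Heisenberg rigid motion.
\end{thm}

\section{The construction of surfaces in $H_1$}\label{sec:quad}

In this section we rewrite the problem as a first-order system, integrate the system, and deduce Theorem \ref{main}. Throughout, $U$ is a simply connected domain, so every closed one-form on $U$ has a primitive, unique up to a constant.

\subsection{The equations for a parametrization}
Given functions $\alpha$, $a$ and $b>0$, we set
\begin{equation}\label{uvw}
u=-\frac ab,\qquad v=\alpha w,\qquad w=\frac1{b\sqrt{1+\alpha^2}} .
\end{equation}

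\begin{lem}\label{dict}
A map $X=(z,t):U\to H_1$ realizes $(H,\alpha,a,b)$ if and only if there is a function $\theta:U\to\R$ such that
\begin{equation}\label{sys}
\theta_x=H,\qquad dz=e^{i\theta}\big(dx+(u+iv)\,dy\big),\qquad dt=w\,dy-\im(\bar z\,dz).
\end{equation}
\end{lem}

\begin{proof}
The unit sections of $\xi$ along $X$ are the fields $e_1=\cos\theta\,\mathring e_1+\sin\theta\,\mathring e_2$ with $\theta:U\to\R$. The pair $(dz,\Theta)$ takes the values $(e^{i\theta},0)$, $(ie^{i\theta},0)$, $(0,1)$ on $e_1$, $e_2=Je_1$, $T$. So the last two equations of \eqref{sys} say that
\[
X_x=e_1,\qquad X_y=ue_1+ve_2+wT .
\]
As $w>0$, such an $X$ is an immersion without singular points. By \eqref{uvw}, these two equations are equivalent to $X_x=e_1$ and $aX_x+bX_y=(\alpha e_2+T)/\sqrt{1+\alpha^2}$. Finally $\nabla_{X_x}e_2=-\theta_xe_1$, so the $p$-mean curvature is $\theta_x$.
\end{proof}

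\subsection{The integrability conditions}

\begin{lem}\label{quad}
Let $H,u,v,w$ be real functions on $U$. Then \eqref{sys} has a solution $(\theta,z,t)$ if and only if
\begin{equation}\label{int}
w_x=2v,\qquad u_x=Hv,\qquad (v_x+Hu)_x=H_y .
\end{equation}
In that case $X=(z,t)$ is unique up to a Heisenberg rigid motion.
\end{lem}

\begin{proof}
Put $\eta=e^{i\theta}(dx+(u+iv)\,dy)$. Whenever $\theta_x=H$, we have
\begin{equation}\label{d1}
d\eta=e^{i\theta}\big[(u_x-Hv)+i(v_x+Hu-\theta_y)\big]\,dx\wedge dy .
\end{equation}
Since $\bar\eta\wedge\eta=2iv\,dx\wedge dy$, whenever $dz=\eta$ we have
\begin{equation}\label{d2}
d\big(w\,dy-\im(\bar z\,dz)\big)=(w_x-2v)\,dx\wedge dy .
\end{equation}

For a solution of \eqref{sys}, both \eqref{d1} and \eqref{d2} vanish. This gives the first two equations of \eqref{int}, together with
\begin{equation}\label{theta}
d\theta=H\,dx+(v_x+Hu)\,dy .
\end{equation}
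The right side of \eqref{theta} is therefore closed, which is the third equation.

Conversely, assume \eqref{int}. The right side of \eqref{theta} is closed; let $\theta$ be a primitive. Then $\eta$ is closed by \eqref{d1}; let $z$ be a primitive. Then $w\,dy-\im(\bar z\,dz)$ is closed by \eqref{d2}; let $t$ be a primitive. This solves \eqref{sys}.

The motion \eqref{motion} takes a solution $(\theta,X)$ to the solution $(\theta+\varphi,\Phi\circ X)$. Choosing first $\varphi$ and then $(z_0,t_0)$, we can make any two solutions agree at one point. They then have the same $\theta$ by \eqref{theta}, hence the same $z$, and hence the same $t$, by \eqref{sys}.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
By Lemmas \ref{dict} and \ref{quad}, a quadruple $(H,\alpha,a,b)$ is realized if and only if \eqref{int} holds, and the realization is then unique up to a rigid motion. It remains to express \eqref{int} in the original variables.

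By \eqref{uvw}, the formulae \eqref{ab} are equivalent to
\begin{equation}\label{wu}
w=e^{-k}E,\qquad u=-e^{-k}F .
\end{equation}
These functions satisfy $w_x=2\alpha w$ and $u_x=H\alpha w$, which are the first two equations of \eqref{int}. Conversely, on a rectangle those two equations imply \eqref{wu}. Indeed, $w/E$ is then a positive function $e^{-k(y)}$ of $y$ alone, and $\int H\alpha E\,dx-e^ku$ is a function $h(y)$ of $y$ alone.

From $v=\alpha w$ and $w_x=2\alpha w$ we get
\begin{equation}\label{vxx}
v_x=(\alpha_x+2\alpha^2)\,w,\qquad v_{xx}=(\alpha_{xx}+6\alpha\alpha_x+4\alpha^3)\,w .
\end{equation}
So, given the first two equations of \eqref{int}, the third reads
\[
-uH_x+H_y=w\,(\alpha_{xx}+6\alpha\alpha_x+4\alpha^3+\alpha H^2).
\]
Multiplied by $e^k$, this is \eqref{cond}. Since an immersion is locally an embedding, (1) and (2) follow.

If $H=c$, the left side of \eqref{cond} vanishes. As $E>0$, condition \eqref{cond} is then \eqref{lienard}, and (3) follows from (1) and (2). \qed

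\begin{exa}
Take $H=0$, $u=0$, $v=x$ and $w=x^2+1$, so that $\alpha=x/(x^2+1)$. The three integrations give $\theta=y$, then $z=xe^{iy}$, and then $t=y$. The surface is the helicoid.
\end{exa}

\section{The linearization of the Li\'enard equation}

\subsection{The proof of Theorem \ref{sol}}
Every function $\alpha$ on an interval can be written as $w_x/(2w)$, where $w$ has no zero and is unique up to a constant factor. With $v=w_x/2$, formula \eqref{vxx} gives
\[
w_{xxx}+c^2w_x=2w\,(\alpha_{xx}+6\alpha\alpha_x+4\alpha^3+c^2\alpha).
\]
Thus \eqref{lienard} is equivalent to
\begin{equation}\label{lin}
w_{xxx}+c^2w_x=0 .
\end{equation}
For $c=0$, the solutions of \eqref{lin} are the polynomials of degree at most two. For $c\ne0$, they are the functions $A+B\cos(cx+\zeta_1)$. The constant solutions give $\alpha=0$, and the others are exactly the nonzero multiples of the functions \eqref{W}. \qed

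\medskip
The two tangent solutions listed separately in \cite[Theorem 1.4]{ChLiu} are the cases $\zeta_2=0$ and $\zeta_2=1$ of the last line of \eqref{W}.

\section{Normal forms of constant $p$-mean curvature surfaces}

\subsection{The proof of Theorem \ref{normal}}
In the variables \eqref{uvw}, which satisfy $w_x=2\alpha w$, the normal form \eqref{nf} means that
\begin{equation}\label{nf2}
w=|W|,\qquad u=\lambda w .
\end{equation}

Start with the given coordinates. By \eqref{lin}, $w$ is a combination of $1,x,x^2$, or of $1,\cos cx,\sin cx$, with coefficients smooth in $y$. If $c=0$, its degree in $x$ is independent of $y$ by hypothesis; we factor out the leading coefficient and, in degree two, complete the square. If $c\ne0$, the coefficients of $\cos cx$ and $\sin cx$ never vanish together, so they have a smooth amplitude and phase. In both cases $w=\kappa(y)|W|$, with smooth $\kappa>0$, $\zeta_1$ and $\zeta_2$. Moreover, $(u-\lambda w)_x=cv-2\lambda v=0$ by \eqref{int}, so $u-\lambda w$ depends only on $y$.

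The other compatible coordinates are $\tilde x=x+\Gamma(y)$, $\tilde y=\Psi(y)$ with $\Psi'>0$, and such a substitution preserves the shape of each line of \eqref{W}. The one-forms $\Theta=w\,dy$ and $\langle e_1,\cdot\rangle=dx+u\,dy$ on $\Sigma$ do not depend on the coordinates. Hence
\[
\tilde w=\frac{\kappa}{\Psi'}\,|W|,\qquad \tilde u-\lambda\tilde w=\frac{u-\lambda w-\Gamma'}{\Psi'} .
\]
Each line of \eqref{W} has a fixed leading coefficient or amplitude. So \eqref{nf2} holds in the new coordinates if and only if $\Psi'=\kappa$ and $\Gamma'=u-\lambda w$. This determines $\Gamma$ and $\Psi$ up to additive constants.

Conversely, on a domain where $W\ne0$, the functions $w=|W|$, $v=w_x/2$ and $u=\lambda w$ satisfy \eqref{int} with $H=c$, because $W$ solves \eqref{lin}. Lemmas \ref{dict} and \ref{quad} now give the realization and its uniqueness. \qed

\begin{thebibliography}{9}

\bibitem{CSL}
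V. K. Chandrasekar, M. Senthilvelan and M. Lakshmanan,
\emph{An unusual Li\'enard type nonlinear oscillator with properties of a linear harmonic oscillator},
arXiv:nlin/0408054; Phys. Rev. E \textbf{72} (2005), 066203.

\bibitem{CHMY}
J.-H. Cheng, J.-F. Hwang, A. Malchiodi and P. Yang,
\emph{Minimal surfaces in pseudohermitian geometry},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4} (2005), 129--177.

\bibitem{CHMY12}
J.-H. Cheng, J.-F. Hwang, A. Malchiodi and P. Yang,
\emph{A Codazzi-like equation and the singular set for $C^1$ smooth surfaces in the Heisenberg group},
J. Reine Angew. Math. \textbf{671} (2012), 131--198; arXiv:1006.4455.

\bibitem{CHL}
H.-L. Chiu, Y.-C. Huang and S.-H. Lai,
\emph{An application of the moving frame method to integral geometry in the Heisenberg group},
SIGMA \textbf{13} (2017), 097; arXiv:1509.00950.

\bibitem{CL13}
H.-L. Chiu and S.-H. Lai,
\emph{The fundamental theorems for curves and surfaces in 3d Heisenberg group},
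arXiv:1301.6463.

\bibitem{CL}
H.-L. Chiu and S.-H. Lai,
\emph{The fundamental theorem for hypersurfaces in Heisenberg groups},
Calc. Var. Partial Differential Equations \textbf{54} (2015), 1091--1118.

\bibitem{ChLiu}
H.-L. Chiu and H.-F. Liu,
\emph{A characterization of constant $p$-mean curvature surfaces in the Heisenberg group $H_1$},
Adv. Math. \textbf{405} (2022), 108514; arXiv:2101.11780.

\bibitem{GR}
M. Galli and M. Ritor\'e,
\emph{Area-stationary and stable surfaces of class $C^1$ in the sub-Riemannian Heisenberg group $\mathbb H^1$},
Adv. Math. \textbf{285} (2015), 737--765; arXiv:1410.3619.

\bibitem{R}
C. Rosales,
\emph{Complete stable CMC surfaces with empty singular set in Sasakian sub-Riemannian $3$-manifolds},
Calc. Var. Partial Differential Equations \textbf{43} (2012), 311--345; arXiv:1007.2597.

\end{thebibliography}

\end{document}
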